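\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\mathrm{e}}}
\renewcommand{\i}{{\mathrm{i}}}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title{Exact ranges of leptonic CP violation from ultra-high energy cosmic neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flavor ratios of ultra-high energy cosmic neutrinos (UHECNs) are usually predicted from given mixing parameters. We solve the inverse problem for three flavors, and find the exact range of the Jarlskog invariant $J$ allowed by the flavor fractions $f_\alpha$ at the Earth. In the standard oscillation scenario with an unknown source, the range is $0\le|J|\le J_{\max}$, with $J_{\max}$ in closed form. This sharpens the known unitarity bounds for every $J\ne0$. Two known sources fix the moduli of the mixing matrix up to one angle. They establish CP violation if and only if the survival probabilities obey $\sum_\alpha\sqrt{(3P_{\alpha\alpha}-1)/2}<1$, which fails for the measured mixing. Neutrino decay removes this degeneracy, since the ratios from one known source with and without decay generically determine all the moduli. For arbitrary sources and decays the exact constraint is $4J^2\le f_ef_\mu f_\tau$. We also give its counterpart for known $\theta_{12}$ and $\theta_{13}$.
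\end{abstract}

\maketitle

Solar, atmospheric, reactor and accelerator experiments have measured the three neutrino mixing angles, while the size of leptonic CP violation is still poorly known~\cite{fit}. These measurements are all made below the TeV scale. At higher energies new physics may change the effective mixing matrix~\cite{AKS}, so it matters what can be learned there without terrestrial input.

Ultra-high energy cosmic neutrinos (UHECNs) reach this regime. With 11.4 years of data, the IceCube collaboration finds the best-fit flavor ratio $0.30:0.37:0.33$ at the Earth~\cite{IceCube}. The initial fractions $\phi_\alpha$ depend on the production mechanism. The pion-decay~\cite{LP}, muon-damped~\cite{KW} and neutron-beam~\cite{AGHW} sources give, respectively,
\begin{equation}
\phi_e:\phi_\mu:\phi_\tau=1:2:0,\quad 0:1:0,\quad 1:0:0,
\end{equation}
and the real flux may be an unknown mixture of them.

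Huang and Ma~\cite{HM} predicted the final ratios from globally fitted mixing parameters in three settings: the standard oscillation, the neutrino decay, and an arbitrary incoherent mixture of mass eigenstates. They expected that UHECN data could in turn constrain the mixing parameters. Here we determine exactly how far this is possible for CP violation. The main result is Eq.~(\ref{main}).

Let $U$ be an arbitrary $3\times3$ unitary mixing matrix, and put $Q_{\alpha k}=|U_{\alpha k}|^2$ with $\alpha=e,\mu,\tau$ and $k=1,2,3$. After the oscillations are averaged, the fractions at the Earth are~\cite{LP}
\begin{equation}
f=P\phi,\qquad P=QQ^T,
\label{standard}
\end{equation}
where $\sum_\alpha\phi_\alpha=\sum_\alpha f_\alpha=1$. CP violation is measured by the Jarlskog invariant~\cite{Jarlskog}, which in the standard parametrization is
\begin{equation}
J=\tfrac12\sin2\theta_{12}\sin\delta\,\sqrt{Q_{e3}Q_{\mu3}Q_{\tau3}}.
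\label{Jdef}
\end{equation}
Each unitarity triangle has area $|J|/2$. With $\lambda(a,b,c)=2(a^2+b^2+c^2)-(a+b+c)^2$, Heron's formula gives
\begin{equation}
4J^2=-\lambda(z_1,z_2,z_3),\qquad z_k=Q_{\beta k}Q_{\gamma k},
\label{Heron}
\end{equation}
for any two rows $\beta\ne\gamma$, and likewise for any two columns. The converse is also known~\cite{JS}. A nonnegative matrix with unit row and column sums comes from a unitary matrix if $-\lambda\ge0$ for one such pair. Indeed, the lengths $\sqrt{z_k}$ then close into a triangle, which supplies phases that make the two rows orthogonal. The sign of $J$ is invisible, because $U$ and $U^*$ have the same $Q$.

We first choose variables in which both $P$ and $J$ are simple. Every real $3\times3$ matrix with unit row and column sums can be written uniquely as
\begin{equation}
Q_{\alpha k}=\frac{1+2\Re(m_\alpha\omega^k)}{3},\qquad m_e+m_\mu+m_\tau=0,
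\label{triple}
\end{equation}
with $\omega=\e^{2\pi\i/3}$ and complex $m_\alpha$. We call the triple $m$ physical if $Q$ comes from a unitary matrix. We regard complex numbers as plane vectors, $m\cdot m'=\Re(m\bar m')$, and write $l_\alpha=|m_\alpha|$. Then
\begin{equation}
P_{\alpha\beta}=\frac{1+2m_\alpha\cdot m_\beta}{3},\qquad
l_\alpha=\sqrt{\frac{3P_{\alpha\alpha}-1}{2}}.
\label{Gram}
\end{equation}

Let $\alpha,\beta,\gamma$ be the three flavors in any order. Multiplying two rows gives $9z_k=A+2\Re(B\omega^k)$, with $A=3P_{\beta\gamma}$ and $B=\bar m_\beta\bar m_\gamma-m_\alpha$. Hence $\sum z_k=A/3$ and $\sum z_k^2=(A^2+2|B|^2)/27$. The quantity $D=-27\lambda(z_1,z_2,z_3)$, which equals $108J^2$ for a physical triple, is therefore
\begin{align}
D&=9P_{\beta\gamma}^2-4|m_\alpha-\bar m_\beta\bar m_\gamma|^2\nonumber\\
&=1-2\sum_\alpha l_\alpha^2+\lambda(l_e^2,l_\mu^2,l_\tau^2)
+8\Re(m_em_\mu m_\tau),
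\label{D}
\end{align}
where we used $3P_{\beta\gamma}=1+l_\alpha^2-l_\beta^2-l_\gamma^2$. The second line is equivalent to Eq.~(22) of Harrison, Roythorne and Scott~\cite{HRS}.

A common rotation $m_\alpha\to\e^{\i\psi}m_\alpha$ preserves $P$. It changes only the last term of Eq.~(\ref{D}), which sweeps the interval between $\pm8l_el_\mu l_\tau$. Define
\begin{equation}
u_\alpha=l_\beta+l_\gamma-l_\alpha\ge0,\qquad
L=\sum_\alpha l_\alpha=\sum_\alpha u_\alpha.
\end{equation}
The largest and smallest values of $D$ under rotation are
\begin{align}
D_\pm&=9P_{\beta\gamma}^2-4(l_\alpha\mp l_\beta l_\gamma)^2\label{Dsq}\\
&=(1\pm L)(1\mp u_e)(1\mp u_\mu)(1\mp u_\tau).\label{Dfac}
\end{align}
The factorization of $D_+$ follows from
\begin{align}
3P_{\beta\gamma}+2(l_\alpha-l_\beta l_\gamma)&=(1+L)(1-u_\alpha),\nonumber\\
3P_{\beta\gamma}-2(l_\alpha-l_\beta l_\gamma)&=(1-u_\beta)(1-u_\gamma),
\label{factors}
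\end{align}
and that of $D_-$ follows by reversing the signs of all $l$'s.

We now show that
\begin{equation}
m\ \text{is physical}\iff D\ge0\ \text{and all}\ l_\alpha\le1.
\label{crit}
\end{equation}
The conditions are necessary since $J^2\ge0$ and $P_{\alpha\alpha}\le1$. Suppose that they hold. If $u_\alpha>1$, then $u_\beta=2l_\gamma-u_\alpha<1$ and similarly $u_\gamma<1$, which gives $D\le D_+<0$. Thus all $u_\alpha\le1$, and the sum of Eqs.~(\ref{factors}) gives $P_{\beta\gamma}\ge0$. Next, $D/27=4z_1z_2-(z_3-z_1-z_2)^2$ and its permutations show that no two $z_k$ have opposite signs. Their sum is $P_{\beta\gamma}\ge0$, so all $z_k\ge0$. This holds for every pair of rows, so no column of $Q$ has entries of opposite signs. Each column sums to one, hence $Q\ge0$, and the converse of Eq.~(\ref{Heron}) completes the proof.

One consequence will be used repeatedly. If the largest length is $l_\gamma=1$, then
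\begin{equation}
D\le D_+=-(1+L)(2-l_\alpha-l_\beta)(l_\alpha-l_\beta)^2\le0.
\label{edge}
\end{equation}
Along any continuous unbounded path that starts at a physical triple, $D$ thus reaches zero no later than the largest length reaches one. By Eq.~(\ref{crit}), the path contains physical triples with every value of $|J|$ between the initial one and zero.

We turn to the standard oscillation scenario, and begin with the most complete data possible. Suppose that $f$ is measured for two different known sources without $\nu_\tau$. These two vectors $\phi$ and $(1,1,1)$ are linearly independent, and $P$ leaves $(1,1,1)$ fixed. So the whole matrix $P$ is known, and further sources add nothing.

By Eq.~(\ref{Gram}), $P$ fixes the triple up to rotation and complex conjugation. Conjugation merely exchanges the columns $1$ and $2$ of $Q$. Choose one triple with $m_em_\mu m_\tau\ge0$. Up to this exchange, the solutions are exactly the triples $\e^{\i\psi}m$ for which
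\begin{equation}
108J^2=D_+\cos^2\frac{3\psi}{2}+D_-\sin^2\frac{3\psi}{2}
\label{circle}
\end{equation}
is nonnegative. The exact range of $J$ is therefore
\begin{equation}
\max(0,D_-)\le108J^2\le D_+ .
\label{range}
\end{equation}
Since $D_-$ has the sign of $1-L$, we find that the flavor ratios establish CP violation if and only if
\begin{equation}
L=\sum_\alpha\sqrt{\frac{3P_{\alpha\alpha}-1}{2}}<1.
\label{force}
\end{equation}

This happens, for example, when all $P_{\alpha\alpha}<11/27$. However, $L\ge2l_\alpha$, so it cannot happen if any $P_{\alpha\alpha}\ge1/2$. The standard predictions quoted in Ref.~\cite{IceCube} correspond to $(P_{ee},P_{\mu\mu},P_{\tau\tau})=(0.55,0.47,0.36)$, which gives $L=1.22$ and $0\le|J|\le0.048$. If the terrestrial mixing persists at high energy, a single CP-conserving matrix thus reproduces the ratios from all sources exactly.

Next we take one known source. Put
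\begin{equation}
F_\alpha=\frac{3f_\alpha-1}{2},\qquad v=\sum_\alpha\phi_\alpha m_\alpha .
\end{equation}
Equation~(\ref{standard}) becomes
\begin{equation}
F_\alpha=m_\alpha\cdot v,
\label{Fv}
\end{equation}
and implies $|v|^2=\phi\cdot F$. The source $1:1:1$ gives $F=0$ for every $U$, so we leave it aside. If $\phi\cdot F>0$, rotate the triple so that $v>0$. Its real parts are then $p_\alpha=F_\alpha/\sqrt{\phi\cdot F}$. Its imaginary parts form a vector orthogonal to both $\phi$ and $(1,1,1)$. Hence the general solution of Eq.~(\ref{Fv}) is
\begin{equation}
m_\alpha=\e^{\i\psi}(p_\alpha+\i hn_\alpha),
\label{family}
\end{equation}
where $n=(\phi_\mu-\phi_\tau,\phi_\tau-\phi_e,\phi_e-\phi_\mu)$, and $h$ and $\psi$ are real. If $\phi\cdot F=0$, then $v=0$ and $F=0$, and Eq.~(\ref{family}) holds with $p=0$.

The path $h\to\infty$ is unbounded and keeps $f$ fixed. By the remark after Eq.~(\ref{edge}), the allowed values of $|J|$ fill an interval that starts at zero. So one source never establishes CP violation, whatever the true mixing is.

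The upper end of this interval follows from Eq.~(\ref{crit}). With $y=h^2$, the largest $108J^2$ is the maximum of
\begin{equation}
D_+=1-2\sum_\alpha p_\alpha^2-Ky+8\sqrt{\Pi(y)}
\label{Dy}
\end{equation}
over those $y\ge0$ for which all $l_\alpha^2=p_\alpha^2+yn_\alpha^2\le1$. Here $\Pi=l_e^2l_\mu^2l_\tau^2$ and $K=2\sum n_\alpha^2+4(p_en_\mu-p_\mu n_e)^2$, as one finds from Heron's formula for the triangle with sides $m_\alpha$. By Eq.~(\ref{edge}), a positive maximum lies at $y=0$ or at a root of $16\Pi'^2=K^2\Pi$, an equation of degree at most four. This settles every known source, including the pion-decay source.

For a source of a single flavor $a$, such as the muon-damped or the neutron-beam source, the maximum has a closed form. Now $v=m_a$ and $F_a=l_a^2$. If $F_a\le0$, the only possible ratio is $1:1:1$, and $m=0$ shows that every $108J^2\le1$ is then allowed. Otherwise put $\rho=\sqrt{F_a}\le1$, and name the other flavors $b,c$ so that $f_b\ge f_c$. Since $F_b+F_c=-\rho^2$, we have $F_c<0$. Up to rotation,
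\begin{equation}
m_a=\rho,\quad m_b=\frac{F_b}{\rho}+\i h,\quad m_c=\frac{F_c}{\rho}-\i h,
\end{equation}
so $l_c^2-l_b^2=F_b-F_c\ge0$. As $P_{ac}=f_c$, Eq.~(\ref{Dsq}) gives
\begin{equation}
D_+=9f_c^2-4(l_b-\rho l_c)^2 .
\end{equation}
The difference $l_b-\rho l_c$ equals $\Delta=|F_b|/\rho-|F_c|$ at $h=0$. Its derivative with respect to $h^2$ is $(1/l_b-\rho/l_c)/2\ge0$. Writing $[X]_+=\max(0,X)$, we obtain $D\le\Phi_a=9f_c^2-[2\Delta]_+^2$, that is,
\begin{equation}
\Phi_a=9f_c^2-\left[\frac{\sqrt2\,|3f_b-1|}{\sqrt{3f_a-1}}+3f_c-1\right]_+^2 .
\label{Phi}
\end{equation}

The bound is attained whenever $\Phi_a\ge0$. By Eq.~(\ref{crit}), it suffices to find $h$ with $D_+=\Phi_a$ and $l_c\le1$. If $\Delta<0$, then $\rho<1$, because $\rho=1$ forces $F_b=F_c$ and $\Delta=0$. So $l_b-\rho l_c$ grows without bound and vanishes at some $h$, where
\begin{equation}
l_c^2=\frac{F_b-F_c}{1-\rho^2}=1-\frac{3f_c}{1-\rho^2}\le1.
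\end{equation}
If $\Delta\ge0$, take $h=0$. The condition $\Phi_a\ge0$ reads $2\Delta\le1-2|F_c|$, which means $l_b\le1/2$. For $F_b\le0$ we have $l_c=\rho-l_b\le1$. For $F_b>0$ we have $l_c=\rho+l_b$, and $\rho l_c\le l_b$ gives $\rho^2\le(1-\rho)/2$. Hence $\rho\le1/2$, and again $l_c\le1$.

In reality the initial ratio is unknown. This case rests on the following property: if $f_a\ge f_\beta$, then moving any initial fraction $\epsilon>0$ from flavor $\beta$ to flavor $a$ keeps $f$ attainable, with $|J|$ at least as large as before.

To prove it, take a physical triple that gives $f$, and rotate it so that $d=m_a-m_\beta\ge0$. This changes neither $f$ nor $D_+$. If $d=0$, the move does not affect $v$ and there is nothing to show. Otherwise write $m_\alpha=\xi_\alpha+\i\eta_\alpha$ and $v=v_1+\i v_2$. From $F_a-F_\beta=dv_1$ we get $v_1\ge0$. Now compress the triple along the real axis,
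\begin{equation}
m_\alpha(t)=t\xi_\alpha+\i\eta_\alpha,\qquad 0\le t\le1 .
\end{equation}
For the new source, $v$ becomes $v'=t(v_1+\epsilon d)+\i v_2$. At $t^2=v_1/(v_1+\epsilon d)$ we have
\begin{equation}
m_\alpha(t)\cdot v'=\xi_\alpha v_1+\eta_\alpha v_2=F_\alpha ,
\end{equation}
so $f$ is reproduced. It remains to show that the compression keeps all $l_\alpha\le1$ and does not lower $D_+$.

Let a dot above a symbol denote $t\,{\rm d}/{\rm d}t$ for $t>0$. Then
\begin{equation}
\dot l_\alpha=l_\alpha-\eta_\alpha^2/l_\alpha\ge0,
\label{ldot}
\end{equation}
with $\dot l_\alpha=0$ if $m_\alpha=0$. The imaginary parts are in the proportion $1:1:-2$, since $\eta_a=\eta_\beta$. So for a shortest side there is always another side whose $|\eta|$ is no larger. By Eq.~(\ref{ldot}), that side has $\dot l$ at least as large. At a given $t$, number the flavors so that $l_1\le l_2\le l_3$, which means $u_1\ge u_2\ge u_3$. We have just shown that $\dot u_1\ge0$. Thus $\max u_\alpha$ is nondecreasing in $t$, and it is at most one at $t=1$. It follows that $l_\gamma=(u_\alpha+u_\beta)/2\le1$ and $D_+\ge0$ for all $t\le1$.

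This suffices if $D_+=0$ at $t=1$. Otherwise all $u_\alpha<1$ throughout. The numbers $\kappa_j=1/(1-u_j)-1/(1+L)$ then obey $\kappa_1\ge\kappa_2\ge\kappa_3\ge0$, and Eq.~(\ref{Dfac}) gives
\begin{align}
-\frac{\dot D_+}{D_+}=\sum_j\kappa_j\dot u_j
={}&(\kappa_1-\kappa_2)\dot u_1+2(\kappa_2-\kappa_3)\dot l_3\nonumber\\
&+\kappa_3\dot L\ \ge0 .
\end{align}
So $D_+$ does not decrease as $t$ is lowered, and by continuity this extends to $t=0$. A final rotation makes $D=D_+$. The resulting triple is physical by Eq.~(\ref{crit}), which proves the property.

We can therefore move the whole initial flux into one flavor. Among the flavors that the source is allowed to emit, let $a$ be the one most abundant at the Earth. For sources without $\nu_\tau$ this is $e$ or $\mu$, and for unrestricted sources it is the most abundant of all three. Let $f_b\ge f_c$ be the other two fractions. For $f_a>1/3$ we find that some mixing matrix with invariant $J$ and some allowed source produce $f$ if and only if
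\begin{equation}
108J^2\le9f_c^2-\left[\frac{\sqrt2\,|3f_b-1|}{\sqrt{3f_a-1}}+3f_c-1\right]_+^2 .
\label{main}
\end{equation}
For $f_a\le1/3$ only the ratio $1:1:1$ occurs, with any $|J|\le1/(6\sqrt3)$.

At fixed $f$, Eq.~(\ref{main}) is the exact range $0\le|J|\le J_{\max}$. At fixed $J$, it is the exact region in the flavor triangle. A negative right side signals physics beyond Eq.~(\ref{standard}), or a source outside the assumed class.

Table~\ref{tab:1} lists some values, with the ratios treated as exact. For a confidence region in $f$, one takes the union of the intervals over that region. The present IceCube data are compatible with $1:1:1$, so they do not yet limit $J$. A precise ratio at the muon-damped prediction would exclude about half of the range of $|J|$, with no knowledge of the source or of the mixing angles.

\begin{table}[t]
\caption{The largest $|J|$ allowed by a ratio at the Earth. ``Standard'' is Eq.~(\ref{main}) for an unknown source without $\nu_\tau$, and ``general'' is Eq.~(\ref{general}). The first four ratios are from Ref.~\cite{IceCube} and the last three from Ref.~\cite{HM}. Unitarity alone gives $|J|\le0.0962$.}
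\label{tab:1}
\centering
\begin{tabular}{lccc}
\hline\hline
origin of ratio & $f_e:f_\mu:f_\tau$ & standard & general\\
\hline
IceCube best fit & 0.30 : 0.37 : 0.33 & 0.087 & 0.096\\
pion decay & 0.30 : 0.36 : 0.34 & 0.087 & 0.096\\
muon damped & 0.17 : 0.47 : 0.36 & 0.049 & 0.085\\
neutron beam & 0.55 : 0.17 : 0.28 & 0.049 & 0.081\\
\hline
$\nu_1$ stable & 0.68 : 0.21 : 0.11 & 0.032 & 0.063\\
$\nu_3$ stable & 0.02 : 0.57 : 0.41 & 0.006 & 0.034\\
degenerate, 1:2:0 & 0.50 : 0.27 : 0.23 & 0.066 & 0.088\\
\hline\hline
\end{tabular}
\end{table}

We next allow the neutrinos to decay. The decay length grows with energy, so one source may show the standard ratio $f$ at high energy and a fully decayed ratio $f'$ at lower energy. We assume that $\phi$ is known, and that $\phi$ and $U$ are the same in both energy ranges. If only the lightest state is stable, then in either hierarchy $f'$ is a column $q$ of $Q$~\cite{Beacom1}.

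Write the other two columns as $(1-q_\alpha\pm r_\alpha)/2$, with $\sum r_\alpha=0$. The column form of Eq.~(\ref{Heron}) says that $-16J^2$ is $\lambda$ evaluated at $Y_\alpha\pm q_\alpha r_\alpha$, where $Y_\alpha=q_\alpha(1-q_\alpha)$. Since $Y_\beta+Y_\gamma-Y_\alpha=2q_\beta q_\gamma$, the term linear in $r$ is proportional to $\sum r_\alpha$ and vanishes. The remaining terms give
\begin{equation}
16J^2=4q_eq_\mu q_\tau-\lambda(q_er_e,q_\mu r_\mu,q_\tau r_\tau).
\label{ellipse}
\end{equation}
Conversely, let all $q_\alpha>0$ and let the right side be nonnegative. It is then positive when $r$ is replaced by $tr$ with $0\le t<1$. A zero entry of $Q$ would make it nonpositive, so no entry changes sign as $t$ grows, and $Q$ is physical. The allowed $r$ form a bounded set, and so they fill exactly an ellipse centered at $r=0$.

With $w=\phi\cdot q$, Eq.~(\ref{standard}) takes the form
\begin{equation}
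g_\alpha\equiv2f_\alpha-2wq_\alpha-(1-w)(1-q_\alpha)=(\phi\cdot r)\,r_\alpha .
\label{g}
\end{equation}
The vector $g$ is measured, and $\phi\cdot g=(\phi\cdot r)^2$. If $g\ne0$, we find
\begin{align}
r&=\pm\frac{g}{\sqrt{\phi\cdot g}},\nonumber\\
16J^2&=4q_eq_\mu q_\tau-\frac{\lambda(q_eg_e,q_\mu g_\mu,q_\tau g_\tau)}{\phi\cdot g}.
\label{recon}
\end{align}
The sign only exchanges the two unstable states. Thus two ratios from one source determine $|J|$ and all nine moduli, up to the labels of the mass eigenstates. The exception $g=0$ occurs when the source populates the two unstable states equally. A pion-decay source with nearly $\mu$-$\tau$ symmetric mixing is close to this exception and requires high precision.

Furthermore, the reconstruction extends to the degenerate case of Ref.~\cite{HM} (see also Ref.~\cite{Beacom1}). There $\nu_3$ decays equally into stable $\nu_1$ and $\nu_2$, and the energy loss of the daughters is neglected. With $q$ the column of $\nu_3$,
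\begin{equation}
f'_\alpha-f_\alpha=\tfrac12w(1-3q_\alpha).
\label{deg}
\end{equation}
Hence $w(1-3w)=2\phi\cdot(f'-f)$, whose roots are the true $w$ and $\tilde w=1/3-w$. If $f'\ne f$, a root must be positive, and it fixes $q$ by Eq.~(\ref{deg}). Equation~(\ref{recon}) then fixes the rest, provided that $g\ne0$.

The second root gives a nonnegative electron entry only if $w(1-3q_e)\le\tilde w$. So $q$ is unique whenever $3w(2-3q_e)>1$. For $q_e\simeq0.022$ it is enough that $w>0.18$. This holds for the pion-decay and muon-damped sources throughout the $3\sigma$ ranges used in Ref.~\cite{HM}.

The use of UHECNs to probe $\delta$ has a long history, both without decay~\cite{SK,Winter,BNW} and with decay~\cite{Beacom2,MW,BBW}. These studies rely on terrestrial values of the mixing angles, which fix our free angle $\psi$, so they do not conflict with Eq.~(\ref{force}). Recently Bustamante, Liu and Barenboim~\cite{BLB} fitted the mixing parameters above 1~TeV numerically, one at a time, with sub-TeV priors on the others. They found no sensitivity to all parameters at once. Equations~(\ref{circle}) and (\ref{family}) give the exact degeneracies that survive at any precision. The different inverse problem of finding $\phi$ from $f$ and $U$ is studied in Ref.~\cite{CXZ}.

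The closest results that use unitarity alone are the bounds of Xu, He and Rodejohann~\cite{XHR}, who related $P$ to the unitarity triangles, and the convex bounds of Ahlers, Bustamante and Mu~\cite{ABM}. These bounds do not depend on $J$. The latter authors state that the bound for all sources without $\nu_\tau$ is the union of those for the two pure sources. We have proved this for the exact regions at every value of $J$. As a check, $\Phi_a\ge0$ means $|F_b|\le\rho/2$, and gives $f_b-f_a\le\frac23(\rho/2-\rho^2)\le1/24$, the bound of Ref.~\cite{XHR} for pure sources. If the bracket in Eq.~(\ref{main}) is dropped, the weaker bound $f_c\ge2\sqrt3|J|$ remains. For a pure source this is Weitzenb\"ock's inequality~\cite{W} applied to a unitarity triangle.

Finally we consider the general setting of Refs.~\cite{HM,BBW}, in which the flux is any incoherent mixture of mass eigenstates,
\begin{equation}
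f_\alpha=\sum_kQ_{\alpha k}w_k,\qquad w_k\ge0,\quad\sum_kw_k=1.
\end{equation}
This covers all sources, lifetimes and branching ratios. Any column may be labeled as the third, so Eq.~(\ref{Jdef}) gives $Q_{ek}Q_{\mu k}Q_{\tau k}\ge4J^2$ for each $k$. The geometric mean is concave, hence $(f_ef_\mu f_\tau)^{1/3}\ge\sum_kw_k(Q_{ek}Q_{\mu k}Q_{\tau k})^{1/3}$, and
\begin{equation}
4J^2\le f_ef_\mu f_\tau .
\label{general}
\end{equation}
Every value in this range occurs. One takes $f$ as the third column, sets $w_3=1$ and $\theta_{12}=45^\circ$, and varies $\delta$.

The same setting can be solved when $\theta_{12}$ and $\theta_{13}$ are taken from reactor experiments. The numbers $x_k=Q_{ek}$ are then known, positive and distinct. Put $J_0^2=x_1x_2x_3/4$ and $R_k=Q_{\mu k}-Q_{\tau k}$, so that $f_e=\sum x_kw_k$ and $f_\mu-f_\tau=\sum R_kw_k$. By the row form of Eq.~(\ref{ellipse}), the allowed $R$ fill a centered ellipse. Those with a given $|J|$ form its boundary scaled by $\sqrt{1-J^2/J_0^2}$. Let $G_w$ be the maximum of $\sum R_kw_k$ over the full ellipse. At fixed weights and $J$, the difference $f_\mu-f_\tau$ then takes exactly the values between $\pm G_w\sqrt{1-J^2/J_0^2}$.

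To find $G_w$, note that all mixing matrices with the same $x_k$ are related, up to column phases, by unitary transformations of the $\mu$ and $\tau$ rows. So $G_w$ is the eigenvalue gap of the $\mu\tau$ block of $U\,{\rm diag}(w_k)\,U^\dagger$. This block has trace $1-f_e$. Its determinant is the $ee$ cofactor, $x_1w_2w_3+x_2w_3w_1+x_3w_1w_2$.

As a maximum of linear functions, $G_w$ is convex in the weights. Its largest value $G$ at fixed $f_e$ is therefore reached where one weight vanishes, and
\begin{equation}
G^2=(1-f_e)^2-4\min\frac{x_k(f_e-x_i)(x_j-f_e)}{(x_j-x_i)^2}.
\end{equation}
The minimum runs over the permutations $(i,j,k)$ with $x_i\le f_e\le x_j$. If there is none, $f$ cannot occur. Otherwise the exact constraint is
\begin{equation}
\frac{J^2}{J_0^2}+\frac{(f_\mu-f_\tau)^2}{G^2}\le1 .
\label{reactor}
\end{equation}
At $J=0$ this is the general region of Ref.~\cite{HM} in closed form, for given $\theta_{12}$ and $\theta_{13}$ and arbitrary $\theta_{23}$ and $\delta$. As $|J|$ approaches $J_0$, the region shrinks to a segment of the line $f_\mu=f_\tau$.

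In summary, we have found exactly which values of the Jarlskog invariant are compatible with given UHECN flavor ratios, for three flavors and fully averaged oscillations. In the standard scenario one source, known or unknown, gives only an upper limit, which is Eq.~(\ref{main}) when the source is unknown. Two known sources give the interval in Eq.~(\ref{range}). They establish CP violation only under Eq.~(\ref{force}), which the terrestrial mixing does not satisfy. If neutrinos decay, the ratios from one known source with and without decay generically determine $|J|$ and all the moduli, also in the degenerate case. With no assumption on the source or the decay, the exact constraints are Eqs.~(\ref{general}) and (\ref{reactor}). Since these limits are attained, they can be strengthened only by information beyond the flavor ratios and the stated assumptions.

\end{document}
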